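# Row operations and ASM weak order: short proofs of the codimension and divided difference theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escobar, Klein and Weigandt proved that the codimension of an alternating sign matrix (ASM) variety is the minimum length of a saturated chain in weak order. They also proved that ASM Grothendieck polynomials satisfy the K-theoretic divided difference recurrence. We derive both theorems from one observation: the weak order operator $\pi_i$ replaces an ASM variety by the union of its translates under the group $\mathrm{GL}_2$ acting on rows $i$ and $i+1$. The proofs assume no result about Schubert varieties or determinantal ideals.

## 1. Introduction

### Definitions

For an $n\times n$ ASM $A$, let $r_A(i,j)$ be the sum of the entries in its northwest $i\times j$ corner. The increments of $r_A$ are the partial row and column sums of $A$. So the functions $r_A$ are exactly the functions $r$ on $\{0,\dots,n\}^2$ that increase by $0$ or $1$ at each step in either argument and satisfy $r(i,0)=r(0,i)=0$ and $r(i,n)=r(n,i)=i$ [RR].

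Write $A\le B$ if $r_A\ge r_B$. The least ASM is the identity $e$. We identify $w\in S_n$ with the matrix having 1's in positions $(i,w(i))$. Then $\le$ restricts to Bruhat order on $S_n$ [BB, §2.1]. Let $\mathrm{Perm}(A)$ be the set of minimal elements of $\{w\in S_n: w\ge A\}$.

For $1\le i<n$, let $\pi_i(A)$ be the least ASM whose corner sums agree with those of $A$ outside row $i$. *Weak order* [HR, EKW] has the covering relations $\pi_i(A)\prec A$, where $\pi_i(A)\ne A$. A saturated chain from $e$ to $A$ is thus recorded by a word $(a_1,\dots,a_k)$ such that $\pi_{a_1}\cdots\pi_{a_k}(A)=e$ and each operator in this expression acts nontrivially. Let $\mathrm{chains}(A)$ be the set of these words.

Let $\kappa$ be a field, $Z=(z_{ij})$ the generic $n\times n$ matrix, and $S=\kappa[Z]$. For a matrix $M$, write $M[i,j]$ for its northwest $i\times j$ corner and $\rho_M(i,j)$ for the rank of that corner. Given any function $r:\{1,\dots,n\}^2\to\mathbb Z_{\ge0}$, let $I_r\subset S$ be generated by the minors of $Z[i,j]$ of size greater than $r(i,j)$, for all $i,j$. Its zero set is
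$$X_r=\{M\in \mathrm{Mat}_n:\rho_M\le r\}.$$
For $r=r_A$ we write $I_A$ and $X_A$. A permutation $w$ lies in $X_A$ if and only if $w\ge A$. In particular, $X_A=\mathrm{Mat}_n$ exactly when $A=e$.

Give $z_{ij}$ the weight $t_it'_j$, and let $H_A$ be the multigraded Hilbert series of $S/I_A$. The *double ASM Grothendieck polynomial* $\mathfrak G_A(\mathbf x,\mathbf y)$ is the polynomial $H_A\prod_{i,j}(1-t_it'_j)$ evaluated at $t_i=1-x_i$, $t'_j=1-y_j$. The single version is $\mathfrak G_A(\mathbf x)=\mathfrak G_A(\mathbf x,\mathbf 0)$. Let $s_i$ exchange $x_i$ and $x_{i+1}$. The K-theoretic divided difference, denoted $\pi_i$ in [EKW], is
$$D_iF=\frac{(1-x_{i+1})F-(1-x_i)\,s_iF}{x_i-x_{i+1}}.$$

### The theorems

The following are the two main theorems of [EKW] in their full form (Theorems 3.17 and 4.7 there). They hold for every ASM $A$ and every field.

**Theorem A.**

1. The codimension of $X_A$ is the minimum length of a saturated chain from $e$ to $A$ in weak order.
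2. We have $\pi_{a_1}\cdots\pi_{a_k}(A)=e$ if and only if $(a_1,\dots,a_k)$ contains as a subword a reduced word for an element of $\mathrm{Perm}(A)$. So a word lies in $\mathrm{chains}(A)$ if and only if it has such a subword and each operator acts nontrivially.
3. Every reduced word for every element of $\mathrm{Perm}(A)$ lies in $\mathrm{chains}(A)$.

**Theorem B.** For $1\le i<n$ we have $D_i\mathfrak G_A=\mathfrak G_{\pi_i(A)}$, for both the double and the single polynomials.

### Previous proofs

Escobar, Klein and Weigandt reduce both theorems to the case of permutations. They use essential sets, joins, bigrassmannian permutations and the lifting property to find the effect of $\pi_i$ on $\mathrm{Perm}(A)$. Theorem A then uses Weigandt's prime decomposition $I_A=\bigcap_{w\in\mathrm{Perm}(A)}I_w$ [Wei] and Fulton's theorem $\operatorname{codim}X_w=\ell(w)$ [Ful]. For Theorem B they add Knutson's Frobenius splitting results on initial ideals [Kn1], inclusion–exclusion, and an induction on ASMs. The base case of that induction is the Knutson–Miller theorem [KM, Theorem A], which is Theorem B for permutations.

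Later work has clarified the combinatorics. Defant [Def, §2] gives a short treatment of the action on $\mathrm{Perm}(A)$ through the MacNeille completion of Bruhat order, for all Coxeter groups. Deducing Theorem A(1) from it still requires the results of Weigandt and Fulton. Explicit rules for computing $\pi_i$ appear in [EKW2]. I know of no other proof of Theorem B.

### What is new

The statements are those of [EKW]; the contribution is the proofs. We work directly with $X_A$, and we neither decompose it into matrix Schubert varieties nor assume the permutation case.

- Section 2 proves one lemma of linear algebra.
- Section 3 deduces Theorem A, with part (1) a dimension count.
- Section 4 deduces Theorem B from one isomorphism of ideals.

Section 4 uses the known fact that $I_A$ is radical, which [EKW] also uses. So that no difficulty is left inside a citation, Section 5 gives an elementary proof of it.

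The only outside facts used are the Nullstellensatz, basic dimension theory, and, for Theorem A(2) and (3), the subword property of Bruhat order.

Several ideas have precedents. Sweeping a variety by $\mathrm{GL}_2$ is classical for Schubert varieties [Dem]. Formula (1) below, and the redundancy of the conditions in row $i$, appear in a closely related form in work of Gao and Xu [GX, §3]. Knutson and Miller compare a minor with its row-swapped image to compute multidegrees [KM, §3.2]. The isomorphism in Section 4 is of the kind used in biliaison; see [Gor]. Section 5 follows Hochster and Eagon's method of principal radical systems [HE], slicing by a variable as in Knutson's co-transition formula [Kn2].

Extending the field changes neither the dimension nor the Hilbert series of $S/I_A$. We therefore assume that $\kappa$ is algebraically closed.

## 2. The operator $\pi_i$ is a sweep by $\mathrm{GL}_2$

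The corner sums of $\pi_i(A)$ in row $i$ are
$$r_{\pi_i(A)}(i,j)=\min\{r_A(i-1,j)+1,\ r_A(i+1,j)\}.\tag{1}$$
Indeed, the right side is an upper bound for every admissible row $i$. It is itself admissible, since it has the correct boundary values and all the resulting increments are $0$ or $1$.

Let $G_i\cong\mathrm{GL}_2$ be the group of invertible row operations on rows $i$ and $i+1$. It contains the swap $\sigma_i$ of these rows, and the operation $\tau_\lambda$ that adds $\lambda$ times row $i+1$ to row $i$.

**Lemma.** We have $X_{\pi_i(A)}=G_iX_A$. Moreover, a permutation $w$ satisfies $w\ge\pi_i(A)$ if and only if $w\ge A$ or $ws_i\ge A$.

*Proof.* Every matrix satisfies $\rho_M(i,j)\le\min\{\rho_M(i-1,j)+1,\ \rho_M(i+1,j)\}$. So, by (1), $X_{\pi_i(A)}$ is defined by the conditions $\rho_M(p,j)\le r_A(p,j)$ with $p\ne i$. These conditions are $G_i$-invariant. Hence $G_iX_A\subseteq X_{\pi_i(A)}$.

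Conversely, let $M\in X_{\pi_i(A)}$. Let $d\in\{0,\dots,n\}$ be maximal such that some nontrivial linear combination of rows $i$ and $i+1$, truncated to its first $d$ entries, lies in the row space of $M[i-1,d]$. Apply an element of $G_i$ that makes this combination row $i$, and call the result $M'$. For $j\le d$,
$$\rho_{M'}(i,j)=\rho_M(i-1,j)\le r_A(i-1,j)\le r_A(i,j).$$
For $j>d$, the last two rows of $M'[i+1,j]$ are independent modulo the earlier rows, so
$$\rho_{M'}(i,j)=\rho_M(i+1,j)-1\le r_A(i+1,j)-1\le r_A(i,j).$$
Thus $M'\in X_A$, which proves the first statement.

If $M=w$ is a permutation, we can take the combination to be whichever of the two rows has its 1 further right. Then $M'$ is $w$ or $ws_i$, which gives the second statement. ∎

## 3. Proof of Theorem A

**(1)** The variety $X_A$ is stable under invertible lower triangular row operations. Every element of $G_i$ has the form $\sigma_ib$ or $\tau_\lambda b$ with $b$ lower triangular. By the Lemma, $X_{\pi_i(A)}=\sigma_iX_A\cup\bigcup_{\lambda\in\kappa}\tau_\lambda X_A$, and so
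$$\dim X_{\pi_i(A)}\le\dim X_A+1.\tag{2}$$
Hence every saturated chain from $e$ to $A$ has length at least $\operatorname{codim}X_A$. To build a chain of exactly this length, it suffices to show that if $A\ne e$, then equality holds in (2) for some $i$.

Let $Y$ be an irreducible component of $X_A$ of maximal dimension. The conditions $\rho_M(n,j)\le r_A(n,j)=j$ are vacuous, so $X_A$ is the product of a variety in the first $n-1$ rows with a free last row. The same is then true of $Y$. If $Y$ were stable under all the swaps $\sigma_i$, then every row would be free. This would give $Y=\mathrm{Mat}_n$ and $A=e$.

So $\sigma_iY\ne Y$ for some $i$. Since $G_i$ is irreducible, $\overline{G_iY}$ is an irreducible subvariety of $X_{\pi_i(A)}$ that strictly contains $Y$. Its dimension exceeds $\dim Y=\dim X_A$, as required.

**(2)** We use two standard facts [BB, §§1.4 and 2.2]. Every word contains a reduced word for its product as a subword. Also, $v\le w$ if and only if any one given reduced word for $w$ contains a reduced word for $v$.

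The equation $\pi_{a_1}\cdots\pi_{a_k}(A)=e$ is equivalent to $e\ge\pi_{a_1}\cdots\pi_{a_k}(A)$. By $k$ applications of the Lemma, this holds if and only if
$$s_{a_1}^{\epsilon_1}\cdots s_{a_k}^{\epsilon_k}\ge A\quad\text{for some }\epsilon_1,\dots,\epsilon_k\in\{0,1\}.$$
By the two facts, this says exactly that the word contains a reduced word for a minimal permutation above $A$.

**(3)** By part (2), a reduced word for $w\in\mathrm{Perm}(A)$ sends $A$ to $e$. If one operator acted trivially, then a proper subword would also send $A$ to $e$. By part (2), that subword would contain a reduced word for some $v\ge A$. Then $v<w$, contradicting the minimality of $w$. ∎

## 4. Proof of Theorem B

Put $B=\pi_i(A)$ and $R=S/I_B$. Since $I_B$ is radical (Section 5), $R$ is the ring of polynomial functions on $X_B$. By the Lemma, $\sigma_i$ acts on $R$. In particular $s_iH_B=H_B$, where $s_i$ exchanges $t_i$ and $t_{i+1}$.

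Let $f_1,\dots,f_m$ be the generators of $I_A$ that come from a corner $Z[i,j]$, for some $j$, and use row $i$. Every other generator of $I_A$ lies in $I_B$, because $r_A=r_B$ outside row $i$ and $r_A(i,j)\ge r_B(i-1,j)$. Put $g_l=\sigma_if_l$. The ideals
$$N=(f_1,\dots,f_m)=I_A/I_B\qquad\text{and}\qquad \sigma_iN=(g_1,\dots,g_m)$$
of $R$ have Hilbert series $H_B-H_A$ and $H_B-s_iH_A$, respectively.

**Claim.** For $c_1,\dots,c_m\in R$, we have $\sum c_lf_l=0$ if and only if $\sum c_lg_l=0$.

*Proof.* Write $f=(f_1,\dots,f_m)$ and $g=(g_1,\dots,g_m)$, viewed as maps $X_B\to\kappa^m$. Each $f_l$ is linear in row $i$ and does not involve row $i+1$. So if $\gamma\in G_i$ replaces row $i$ by $\alpha\,(\text{row }i)+\beta\,(\text{row }i+1)$, then
$$f(\gamma M)=\alpha f(M)+\beta g(M).$$
By the Lemma, each $M\in X_B$ has a translate $\gamma M$ in $X_A$, where $f$ vanishes. Hence *the vectors $f(M)$ and $g(M)$ are linearly dependent at every point of $X_B$.*

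Suppose that $\sum c_lf_l=0$, but that $h=\sum c_lg_l$ is nonzero at some $M\in X_B$. Then $g(M)\ne0$. For all but finitely many $\lambda$, the point $M'=\tau_\lambda M$ of $X_B$ therefore satisfies
$$h(M')\ne0\qquad\text{and}\qquad f(M')=f(M)+\lambda g(M)\ne0.$$
At such a point $g(M')=\mu f(M')$ for some scalar $\mu$. Thus $h(M')=\mu\sum c_l(M')f_l(M')=0$, a contradiction. This proves one implication, and applying $\sigma_i$ gives the other. ∎

By the Claim, $f_l\mapsto g_l$ defines an isomorphism of $R$-modules $N\to\sigma_iN$. It multiplies weights by $t_{i+1}/t_i$. Therefore $t_{i+1}(H_B-H_A)=t_i(H_B-s_iH_A)$, that is,
$$(t_{i+1}-t_i)H_B=t_{i+1}H_A-t_i\,s_iH_A.$$
Multiply by the $s_i$-invariant polynomial $\prod_{p,j}(1-t_pt'_j)$, and substitute $\mathbf t=1-\mathbf x$ and $\mathbf t'=1-\mathbf y$. This gives $\mathfrak G_B=D_i\mathfrak G_A$. Setting $\mathbf y=\mathbf 0$ gives the single version. ∎

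## 5. Rank ideals are radical

This fact is known, through Frobenius splitting and Gröbner degeneration [Kn1, Wei, KW]. Here is a direct proof.

**Proposition.** The ideal $I_r$ is radical for every $r:\{1,\dots,n\}^2\to\mathbb Z_{\ge0}$.

*Proof.* Suppose not. Choose $I=I_r$ and a homogeneous $F\in\sqrt I\setminus I$ with $\deg F$ minimal and, subject to that, with $I$ maximal. Replacing $r(i,j)$ by $\min_{i'\ge i,\,j'\ge j}r(i',j')$ does not change $I$. So we may assume that $r$ is weakly increasing in each argument. Also $r\ne0$, since the ideal of all the variables is radical.

Reading row by row, let $(p,q)$ be the first position with $r(p,q)>0$, and put $z=z_{pq}$. All earlier variables lie in $I$. The variable $z$ does not, because the matrix unit $E_{pq}$ lies in $X_r$. The strictly larger ideal $I+(z)$ is the rank ideal obtained by resetting $r(p,q)$ to $0$. By maximality it contains $F$. Hence
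$$F\equiv zh\pmod I,\qquad\text{with $h$ homogeneous and }\deg h<\deg F.$$

Let $J=I_{r'}\supseteq I$ be the rank ideal obtained by adding the conditions
$$\rho_M(i,q-1)<r(i,q)\qquad\text{for all }i\ge p.\tag{3}$$
So $r'$ differs from $r$ only in column $q-1$. If $q=1$, then (3) is automatic and $J=I$. We will show:

- **(a)** $zJ\subseteq I$.
- **(b)** The set $U=\{M\in X_{r'}:z(M)\ne0\}$ is dense in $X_{r'}$.

These finish the proof. Indeed, $zh$ vanishes on $X_r\supseteq X_{r'}$, so $h\in\sqrt J$ by (b). Then $h\in J$ by the minimality of $\deg F$. So $F\in I$ by (a), a contradiction.

*Proof of (a).* A generator of $J$ that is not in $I$ is a minor $\Delta$ of some $Z[i,q-1]$ of size at least $r(i,q)$. It uses only rows below $p$, because the entries of $Z[p,q-1]$ lie in $I$. Adjoining row $p$ and column $q$ gives a minor of $Z[i,q]$ of size greater than $r(i,q)$, which lies in $I$. Expansion along row $p$ shows that this minor is congruent to $\pm z\Delta$ modulo $I$.

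*Proof of (b).* Call the position of the first nonzero entry of a vector its *lead*, and give the zero vector lead $n+1$. Let $M\in X_{r'}$. Its rows above row $p$ are zero, and row $p$ has some lead $d\ge q$. We prove $M\in\overline U$ by induction on $d$. If $d=q$, then $M\in U$. For $d>q$, choose a column vector $u$ and a row vector $v$ as follows.

- Let $u$ be column $d$ of $M$, or the $p$th unit vector if $d=n+1$. In either case $u$ has lead $p$.
- Let $k$ be least such that the span of the first $k$ rows of $M$ contains a vector with lead in $\{q,\dots,d-1\}$, and let $v$ be such a vector. If there is none, let $k=n+1$ and let $v$ be the $q$th unit vector.

Put $M_\lambda=M+\lambda uv$. We check that $\rho_{M_\lambda}(i,j)\le r'(i,j)$ for all $i,j$.

- If $i<p$ or $j<q$, the corner is unchanged.
- If $j\ge d$, the column space of $M_\lambda[i,j]$ lies in that of $M[i,j]$. If $i\ge k$, the same holds for the row spaces.
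- Otherwise $p\le i<k$ and $q\le j<d$. By the choice of $k$, any combination of the first $i$ rows of $M$ that vanishes in the first $q-1$ columns also vanishes in the first $j$ columns. Hence, by (3),
$$\rho_M(i,j)=\rho_M(i,q-1)<r(i,q)\le r(i,j)=r'(i,j).$$
Adding $\lambda uv$ raises this rank by at most one.

So $M_\lambda\in X_{r'}$. For $\lambda\ne0$, row $p$ of $M_\lambda$ has lead less than $d$, so $M_\lambda\in\overline U$ by induction. Since $\overline U$ is closed, it also contains $M_0=M$. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[Def] C. Defant, *Weak order on the MacNeille completion of Bruhat order*, arXiv:2605.08033.

[Dem] M. Demazure, *Désingularisation des variétés de Schubert généralisées*, Ann. Sci. École Norm. Sup. 7 (1974).

[EKW] L. Escobar, P. Klein and A. Weigandt, *Algebra and geometry of ASM weak order*, arXiv:2502.19266.

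[EKW2] L. Escobar, P. Klein and A. Weigandt, *Weak order: Alternating sign matrices, monotone triangles, and bumpless pipe dreams*, arXiv:2606.13518.

[Ful] W. Fulton, *Flags, Schubert polynomials, degeneracy loci, and determinantal formulas*, Duke Math. J. 65 (1992).

[Gor] E. Gorla, *The G-biliaison class of symmetric determinantal schemes*, arXiv:math/0505414.

[GX] Y. Gao and H. Xu, *MacNeille completions of parabolic quotients*, arXiv:2604.26502.

[HE] M. Hochster and J. A. Eagon, *Cohen–Macaulay rings, invariant theory, and the generic perfection of determinantal loci*, Amer. J. Math. 93 (1971).

[HR] Z. Hamaker and V. Reiner, *Weak order and descents for monotone triangles*, European J. Combin. 86 (2020).

[KM] A. Knutson and E. Miller, *Gröbner geometry of Schubert polynomials*, Ann. of Math. 161 (2005).

[Kn1] A. Knutson, *Frobenius splitting, point-counting, and degeneration*, arXiv:0911.4941.

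[Kn2] A. Knutson, *Schubert polynomials, pipe dreams, equivariant classes, and a co-transition formula*, arXiv:1909.13777.

[KW] P. Klein and A. Weigandt, *Bumpless pipe dreams encode Gröbner geometry of Schubert polynomials*, arXiv:2108.08370.

[RR] D. P. Robbins and H. Rumsey, *Determinants and alternating sign matrices*, Adv. Math. 62 (1986).

[Wei] A. Weigandt, *Prism tableaux for alternating sign matrix varieties*, arXiv:1708.07236.
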